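\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The sign of the Casimir force between\\ convex bodies of real materials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sign of the electromagnetic Casimir force between two convex bodies made of dispersive, absorbing dielectrics or metals. We prove that they attract as soon as one of them is thick enough. The shapes are otherwise arbitrary, as are the orientations and the distance, and no symmetry is assumed.
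At zero temperature the required inradius is a penetration length of the material, about 33~nm for gold. If one of the bodies is a ball, it may have any size.
At temperature $T>0$ the required inradius is $3\sqrt{2\eps_A\eps_B}\,\hbar c/2\pi k_BT$, where the permittivities are taken at the first Matsubara frequency. In this case we show that the contribution of each nonzero Matsubara frequency is separately attractive.
Both results come from an inequality, valid at a fixed frequency, which compares a displacement of the bodies with a change in their materials.
\end{abstract}

\section{Introduction}

The vacuum energy of the electromagnetic field depends on the positions of the bodies placed in it, and so exerts a force on them. Casimir \cite{Cas} computed this force for two ideal parallel mirrors. Lifshitz \cite{Lif} extended the computation to half-spaces of real materials at any temperature. In both cases the force is attractive. For other shapes even its sign is hard to determine, because the energy is a small difference of divergent sums over modes.

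A common way to guess the sign is to expand the energy in classical paths and keep the shortest ones \cite{Sch06,FKW}. On a quantum graph the expansion is exact. Berkolaiko, Harrison and Wilson \cite{BHW} proved that the vacuum energy of a graph with bond scattering matrix $\mathbf S$ and bond lengths $\mathbf L$ is a convergent sum over periodic paths, which can be resummed as
\begin{equation}\label{eq:graph}
 E_c=\frac1{2\pi}\int_0^\infty\log\det\bigl(1-\mathbf S e^{-\xi\mathbf L}\bigr)\ud\xi .
\end{equation}
Convergence alone does not show that the first term has the sign of the sum. The simplest test of the guess in three dimensions is a pair of convex bodies. The shortest orbit then bounces along the shortest segment between them, and it predicts attraction.

Kenneth and Nussinov \cite{KN} conjectured that conductors of every shape attract. This is false: Levin, McCauley, Rodriguez, Reid and Johnson \cite{Lev} found that a metal needle can be repelled by a metal plate with a hole, although a plane separates the two. The general theorems on the sign that we know of all use a symmetry. Attraction holds for planar mirrors \cite{LJR}, and, by the theorem of Kenneth and Klich \cite{KK06} and its extension by Bachas \cite{Bac}, for a body and its mirror image. Rahi, Kardar and Emig \cite{RKE} showed that the energy is superharmonic in the position of a body. This forbids stable levitation, and it fixes the sign when one body is an infinite uniform slab or when both are balls. For a scalar field the expansion in paths has positivity properties \cite{Sch11} that the electromagnetic field lacks.

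In this paper we replace symmetry by convexity. We work with the full Maxwell field and with frequency-dependent materials. Let $A$ and $B$ be disjoint convex bodies and let $F$ be the force on $B$. We find points $a\in A$ and $b\in B$ such that
\begin{equation}\label{eq:attract}
 F\cdot(b-a)<0
\end{equation}
for every relative position of the bodies. At zero temperature this holds if $A$ is a ball, or if its inradius $r_A$ satisfies
\begin{equation}\label{eq:intro0}
 r_A\ge\frac{3}{2\Omega}.
\end{equation}
Here $\Omega$ is a characteristic frequency of the material of $A$, equal to the plasma frequency for a Drude metal, and we use units with $\hbar=c=k_B=1$. At temperature $T>0$ it holds, for insulators and normal metals, if
\begin{equation}\label{eq:introT}
 r_A\ge\frac{3\sqrt{2\,\eps_A(2\pi T)\,\eps_B(2\pi T)}}{2\pi T},
\end{equation}
where $\eps(\xi)$ is the permittivity at the imaginary frequency $i\xi$. Neither condition involves the distance, or the size and shape of $B$.

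Section~\ref{sec:setup} defines the energy and establishes its regularity, and Section~\ref{sec:examples} illustrates the difficulty with two examples. In Section~\ref{sec:virial} we prove the inequality on which the paper rests. In Section~\ref{sec:zero} we integrate it over the frequency and obtain (\ref{eq:intro0}). At positive temperature the integral becomes a sum and a different argument is needed. It is given in Section~\ref{sec:temp} and leads to (\ref{eq:introT}).

\section{Vacuum energy and dielectric bodies}\label{sec:setup}

A \emph{body} is a compact convex subset of $\R^3$ with nonempty interior, filled with a homogeneous, isotropic, nonmagnetic material. We consider two bodies $A$ and $B$ in vacuum, at a distance $d>0$ from each other. A material is described by its permittivity $\eps(\xi)=1+\chi(\xi)$, $\xi>0$. Causality and passivity give the Kramers--Kronig representation
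\[
 \chi(\xi)=\int_{[0,\infty)}\frac{\mathrm{d}\nu(\omega)}{\omega^2+\xi^2}
\]
with a nonzero positive measure $\nu$. All we use is that $\chi$ is smooth and positive, and that
\begin{equation}\label{eq:theta}
 \theta(\xi):=-\frac{\xi\chi'(\xi)}{\chi(\xi)}\in[0,2].
\end{equation}

For $\kappa>0$ let $G=(\kappa^2-\Delta)^{-1}$. The free propagator is the operator
\[
 \Gamma=\kappa^2(\curl\curl+\kappa^2)^{-1}=(\kappa^2-\nabla\dv)\,G
\]
on real square integrable vector fields on $\R^3$. At momentum $p$ it multiplies longitudinal fields by $1$ and transverse fields by $\kappa^2/(\kappa^2+|p|^2)$. Therefore
\begin{equation}\label{eq:Gamma}
 0\le\Gamma\le1,\qquad \partial_\kappa\Gamma\ge0 .
\end{equation}
Away from the origin its convolution kernel is
\begin{equation}\label{eq:kernel}
 \Gamma(x)=\frac{e^{-\tau}}{4\pi|x|^3}\Bigl[(1+\tau+\tau^2)(1-\Pi)-2(1+\tau)\Pi\Bigr],\qquad \tau=\kappa|x|,
\end{equation}
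where $\Pi$ is the orthogonal projection onto the direction of $x$.

Let $\Gamma_A$ and $\Gamma_B$ be the compressions of $\Gamma$ to $L^2(A)$ and $L^2(B)$, and let $X:L^2(B)\to L^2(A)$ be the off-diagonal block. Its kernel is smooth, so $X$ is Hilbert--Schmidt. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For numbers $\chi_A,\chi_B>0$ the \emph{response operators} are
\[
 R_j=(\chi_j^{-1}+\Gamma_j)^{-1},\qquad j=A,B .
\]
By (\ref{eq:Gamma}) they satisfy $\chi_j/\eps_j\le R_j\le\chi_j$. We put
\begin{equation}\label{eq:f}
 f(A,B;\kappa,\chi_A,\chi_B)=-\log\det\bigl(1-R_BX^*R_AX\bigr),
\end{equation}
which is symmetric in the two bodies. The shorthand $f(\xi)$ means that $\kappa=\xi$ and $\chi_j=\chi_j(\xi)$. The interaction energy at zero temperature and the interaction free energy at temperature $T$ are
\begin{equation}\label{eq:energy}
 E=-\frac1{2\pi}\int_0^\infty f(\xi)\ud\xi,\qquad
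 \cF=-\frac T2\,f(0+)-T\sum_{n=1}^\infty f(\xi_n),\quad \xi_n=2\pi nT .
\end{equation}
These are the standard scattering formulae \cite{KK06,KK08,REGJK}, and we take them as definitions. They are the analogue of (\ref{eq:graph}): the operator in (\ref{eq:f}) describes one round trip between the bodies. For ideal conductors the corresponding determinant is identified with a relative trace in \cite{SW}.

We denote by $\nabla$ the gradient with respect to a translation $B\mapsto B+v$, taken at $v=0$. The force on $B$ is $F=-\nabla E$, or $F=-\nabla\cF$ if $T>0$. We also write $\partial_j=\chi_j\,\partial/\partial\chi_j$ for $j=A,B$. The derivative $\partial_\kappa$ is always taken at fixed $\chi_A$ and $\chi_B$.

Inequality (\ref{eq:attract}) says that it costs energy to move $B$ away along the line from $a$ to $b$. It excludes equilibrium. It also excludes repulsion of the kind found in \cite{Lev}, where $F$ is normal to a separating plane and points away from it. If the bodies have a common axis of rotation, it says that the axial force is attractive. One cannot expect attraction along the normal of \emph{every} separating plane, as the example of a needle near a half-plane shows \cite{Mil}.

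The first lemma collects the algebraic properties of $f$. Positivity arguments of this kind go back to \cite{KK06,RKE}.

\begin{lemma}\label{lem:algebra}
The operator $W=(R_B^{-1}-X^*R_AX)^{-1}$ exists and satisfies $\chi_B/\eps_B\le W\le\chi_B$. The function $f$ is positive and smooth in $(v,\kappa,\chi_A,\chi_B)$. With $Y=\kappa\partial_\kappa X$ we have
\begin{gather}
 \partial_Af=\chi_A^{-1}\bigl\|R_AXW^{1/2}\bigr\|_2^2,\qquad 0<\partial_jf\le f\quad(j=A,B),\label{eq:dA}\\
 \kappa\partial_\kappa f\le2\tr\bigl(WX^*R_AY\bigr).\label{eq:dk}
\end{gather}
\end{lemma}

\begin{proof}
The compression of $\Gamma$ to $L^2(A)\oplus L^2(B)$ is nonnegative. Adding $\chi_A^{-1}$ or $\chi_B^{-1}$ to one diagonal block and taking the Schur complement gives
\begin{equation}\label{eq:schur}
 S:=X^*R_AX\le\Gamma_B,\qquad XR_BX^*\le\Gamma_A .
\end{equation}
Hence $\chi_B^{-1}\le R_B^{-1}-S\le R_B^{-1}$, which gives the bounds on $W$. It follows that $M=R_B^{1/2}SR_B^{1/2}$ is a nonnegative trace class operator of norm less than one. It is nonzero because $X\ne0$. Thus $f=-\log\det(1-M)\ge\tr M>0$. The operators $R_j$ are smooth in operator norm and $X$ is smooth in Hilbert--Schmidt norm, so $f$ is smooth.

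A variation $\dot R_A$ changes $f$ at the rate $\tr(WX^*\dot R_AX)$, which is nonpositive if $\dot R_A\le0$. By symmetry, so is the effect of a variation $\dot R_B\le0$. A variation $\dot X$ changes $f$ at the rate $2\tr(WX^*R_A\dot X)$. Since $\partial_\kappa R_j=-R_j(\partial_\kappa\Gamma_j)R_j\le0$, we obtain (\ref{eq:dk}).

Next, $\partial_AR_A=\chi_A^{-1}R_A^2$, which gives the formula in (\ref{eq:dA}) and the positivity of $\partial_Af$. By (\ref{eq:schur}),
\[
 \chi_A^{-1}R_A^2=R_A-R_A\Gamma_AR_A\le R_A-R_AXR_BX^*R_A .
\]
Using $W=(1-R_BS)^{-1}R_B$ we conclude that
\[
 \partial_Af\le\tr\bigl(W(S-SR_BS)\bigr)=\tr(R_BS)=\tr M\le f .
\]
The statements about $\partial_Bf$ follow by symmetry.
\end{proof}

For a metal $\chi(\xi)$ diverges as $\xi\to0$, so we need bounds that do not depend on $\chi$.

\begin{lemma}\label{lem:bounds}
For every multi-index $\alpha$ there are constants $C,c>0$, depending only on $A$, $B$ and $\alpha$, such that
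\[
 \bigl|\partial_v^\alpha f(A,B+v;\kappa,\chi_A,\chi_B)\bigr|\le Ce^{-c\kappa}
\]
for all $|v|<d/4$ and all $\kappa,\chi_A,\chi_B>0$.
\end{lemma}

\begin{proof}
Let $\cH$ be $H^1(\R^3)$ with the squared norm $\int(|\nabla\phi|^2+\kappa^2\phi^2)$. Its dual $\cH^*$ has the inner product $(\rho,\rho')=\langle\rho,G\rho'\rangle$. The map $\iota J=(\kappa J,\dv J)$ sends vector fields to $(\cH^*)^4$, does not enlarge supports, and satisfies $(\iota J,\iota J')=\langle J,\Gamma J'\rangle$. Since $\Gamma_j\le R_j^{-1}$, the maps $\iota R_j^{1/2}$ are contractions. Thus $Z=R_A^{1/2}XR_B^{1/2}$ is obtained, by composition with contractions independent of $v$, from four copies of the form $(\rho,\rho'(\cdot-v))$. Here $\rho$ is supported in $A$ and $\rho'$ in $B$.

Choose smooth cutoffs $\zeta_A$ and $\zeta_B$, equal to one near the respective bodies and supported within distance $d/8$ of them. By Hardy's inequality, multiplication by $\zeta_A$ is bounded on $\cH$, and hence on $\cH^*$, by a constant $C_0$ independent of $\kappa$. Therefore $\|\rho\|\le C_0\|\rho-t\rho'(\cdot-v)\|$ for all real $t$. Minimizing over $t$ shows that the form has norm at most $(1-C_0^{-2})^{1/2}$. The same bound then holds for $\|Z\|$.

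The form is also the pairing of $\rho\otimes\rho'$ with the function $\zeta_A(x)G(x-y-v)\zeta_B(y)$. Its Hilbert--Schmidt norm is at most the norm of this function in $\cH\otimes\cH$. On the support we have $|x-y-v|\ge d/2$, so this norm and those of all $v$-derivatives are $O(e^{-\kappa d/4})$. The lemma follows from $f=-\log\det(1-Z^*Z)$.
\end{proof}

In particular, the integral and the sum in (\ref{eq:energy}) converge and can be differentiated term by term. The term $f(0+)$ is treated in Section~\ref{sec:temp}.

\section{Some explicit examples}\label{sec:examples}

The two examples of this section are illustrations and are not used in the proofs.

\subsection{Dilute bodies}

To lowest order in the susceptibilities, $f=\chi_A\chi_B\|X\|_2^2$. By (\ref{eq:kernel}) this is the integral over $A\times B$ of a pair potential, since
\begin{equation}\label{eq:pair}
 |\Gamma(x)|^2:=\tr\Gamma(x)^2=\frac{3+6\tau+5\tau^2+2\tau^3+\tau^4}{8\pi^2|x|^6}\,e^{-2\tau}.
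\end{equation}
The right side decreases with $|x|$, so every pair of volume elements attracts. Beyond this order the operators $R_j$ are nonlocal, their kernels have no sign, and the argument is lost.

\subsection{Two needles}

A small, thin needle of large permittivity acts as a dipole that can be polarized only along its axis. Take two parallel needles, separated by a vector $x$ at $45^\circ$ to their common direction $e$. To leading order $f$ is proportional to
\[
 \bigl(e\cdot\Gamma(x)e\bigr)^2=\frac{(\tau^2-\tau-1)^2}{64\pi^2|x|^6}\,e^{-2\tau}.
\]
This vanishes at $\tau=(1+\sqrt5)/2$ and increases just beyond that point. So a single frequency can push two convex bodies apart. A proof of attraction must either let different frequencies compensate each other or exclude such needles. We do the first in Section~\ref{sec:zero} and the second in Section~\ref{sec:temp}.

\section{The force via a virial inequality}\label{sec:virial}

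\subsection{Formal calculation}

Fix $a\in A$ and $b\in B$, and put $z=b-a$. For $0<s\le1$ let
\[
 A^s=a+s(A-a)\subset A,\qquad B^s=b+s(B-b)\subset B .
\]
The dilation about $a$ with ratio $1/s$ takes $A^s$ to $A$ and $B^s$ to a translate of $B$. A dilation only rescales $\kappa$ in $\Gamma$, so we have the exact identity
\begin{equation}\label{eq:scaling}
 f\bigl(A,B+(s^{-1}-1)z;\kappa,\chi_A,\chi_B\bigr)=f\bigl(A^s,B^s;\kappa/s,\chi_A,\chi_B\bigr).
\end{equation}
Thus separating the bodies is the same as shrinking them and raising the wave number. This use of dilations is in the spirit of the identities of Rellich and Morawetz \cite{Mor}.

The change of wave number can have either effect, and we need the shrinking to outweigh it. Suppose that $a$ lies at depth $h$. Shrinking then removes from $A$ a layer of thickness at least $(1-s)h$. Inside the material the field decays at the rate $\kappa\sqrt{\eps_A}$, so this layer should carry a fraction of order $(1-s)h\kappa\sqrt{\eps_A}$ of the field intensity. Removing it should weaken the interaction at least as much as lowering $\chi_A$ by that fraction.

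\subsection{The inequality at a fixed frequency}

We now make this argument rigorous. Let $r_j$ be the inradius of body $j$, and let $h_A=\dist(a,\partial A)$ and $h_B=\dist(b,\partial B)$. Define
\begin{equation}\label{eq:m}
 k_j=\kappa\sqrt{2\eps_j},\qquad m_j=k_jh_j\coth(k_jr_j).
\end{equation}

\begin{theorem}\label{thm:virial}
For all $a\in A$, $b\in B$ and $\kappa,\chi_A,\chi_B>0$,
\begin{equation}\label{eq:virial}
 z\cdot\nabla f\le\kappa\partial_\kappa f-m_A\,\partial_Af-m_B\,\partial_Bf .
\end{equation}
If body $j$ is a ball and the chosen point is its centre, $m_j$ may be replaced by $3$.
\end{theorem}

\begin{remark}
The numbers $m_j$ depend on one body each, and not on the relative position. We will use the bounds $m_j\ge k_jh_j$ and $m_j\ge h_j/r_j$.
\end{remark}

The proof uses two lemmas. The first compares a convex body with a slab by means of inner parallel sets, a classical device \cite{Pol}.

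\begin{lemma}\label{lem:layer}
Let $k>0$. Let $w\ge0$ be smooth and integrable in the interior of $A$, with $\Delta w\ge k^2w$. Then
\[
 \int_{A^s}w\le\frac{\sinh k\bigl(r_A-(1-s)h_A\bigr)}{\sinh kr_A}\int_Aw .
\]
If $A$ is a ball with centre $a$, the factor may be replaced by $s^3$.
\end{lemma}

\begin{proof}
The statement about balls is the monotonicity of the mean values of a subharmonic function.

In general let $\varrho(x)=\dist(x,\partial A)$. This function is concave on $A$, and $|\nabla\varrho|=1$ almost everywhere. In particular its level sets have measure zero. Hence $I(t)=\int_{\{\varrho>t\}}w$ is continuous on $[0,r_A]$, with $I(r_A)=0$.

Take a nonnegative $g\in C_c^\infty(0,r_A)$ and put $g_1(t)=\int_0^tg$. The functions $g(\varrho)$ and $g_1(\varrho)$ are Lipschitz and have compact support in the interior of $A$. We have
\[
 \int_0^{r_A}g''I\ud t=\int_Aw\,g'(\varrho)
 =\int_A\nabla\bigl(w\,g(\varrho)\bigr)\cdot\nabla\varrho-\int_A\nabla w\cdot\nabla\bigl(g_1(\varrho)\bigr).
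\]
The first term on the right is nonnegative because $\varrho$ is concave. The second term, with its sign, equals
\[
 \int_Ag_1(\varrho)\,\Delta w\ge k^2\int_Ag_1(\varrho)\,w=k^2\int_0^{r_A}gI\ud t .
\]
So $I''\ge k^2I$ in the sense of distributions, and the maximum principle gives
\[
 I(t)\le I(0)\,\frac{\sinh k(r_A-t)}{\sinh kr_A}.
\]
Finally, $\varrho\ge(1-s)h_A$ on $A^s$ by concavity.
\end{proof}

The second lemma says that a smaller body of a denser material can still interact more weakly. Its proof uses a variational bound of Hashin--Shtrikman type \cite{HS}. Plain monotonicity of the response under inclusion, the case $q=1$, has been used to bound Casimir--Polder forces \cite{Ven}.

\begin{lemma}\label{lem:compare}
Let $A'\subset A$ be a body and let $q>0$. Suppose that $\int_{A'}w\le q\int_Aw$ for every $w\ge0$ that is smooth and integrable in the interior of $A$ and satisfies $\Delta w\ge2\kappa^2\eps_Aw$. Then
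\[
 f(A',B;\kappa,\chi_A/q,\chi_B)\le f(A,B;\kappa,\chi_A,\chi_B).
\]
\end{lemma}

\begin{proof}
Let $R'$ be the response operator of $A'$ with $\chi'=\chi_A/q$. Take a source $J_B\in L^2(B)$ and its field $u=\Gamma J_B$. Put $J=R_Au\in L^2(A)$ and $\cE=u-\Gamma J$. On $A$ we have $\cE=J/\chi_A$, and therefore
\begin{equation}\label{eq:uRu}
 \langle u,R_Au\rangle=\langle J,\Gamma J\rangle+\chi_A\int_A|\cE|^2 .
\end{equation}

In the interior of $A$ we have $(\curl\curl+\kappa^2)\cE=-\kappa^2J$, that is, $\curl\curl\cE+\kappa^2\eps_A\cE=0$. Taking the divergence gives $\dv\cE=0$, and so $\Delta\cE=\kappa^2\eps_A\cE$. Thus $\cE$ is smooth there, and $w=|\cE|^2$ satisfies $\Delta w\ge2\kappa^2\eps_Aw$. By hypothesis,
\begin{equation}\label{eq:intensity}
 \chi'\int_{A'}|\cE|^2\le\chi_A\int_A|\cE|^2 .
\end{equation}

For any $K\in L^2(A')$, the Cauchy--Schwarz inequality and $\Gamma\ge0$ give
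\[
 2\langle u,K\rangle=2\langle\cE,K\rangle+2\langle\Gamma J,K\rangle
 \le\chi'\int_{A'}|\cE|^2+\frac{\|K\|^2}{\chi'}+\langle J,\Gamma J\rangle+\langle K,\Gamma K\rangle .
\]
Choose $K=R'u$. The two terms containing $K$ on the right then add up to $\langle u,R'u\rangle$, and the left side is $2\langle u,R'u\rangle$. Together with (\ref{eq:uRu}) and (\ref{eq:intensity}) this yields $\langle u,R'u\rangle\le\langle u,R_Au\rangle$.

Since $J_B$ was arbitrary, the operator $M$ from the proof of Lemma~\ref{lem:algebra} does not increase when $A$ is replaced by $A'$. Hence neither does $-\log\det(1-M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:virial}]
Fix numbers $0<k_j'<k_j$ and put
\[
 q_j(s)=\frac{\sinh k_j'\bigl(r_j-(1-s)h_j\bigr)}{\sinh k_j'r_j}.
\]
For $s<1$ close to $1$ we have $2(\kappa/s)^2(1+q_j(s)\chi_j)\ge k_j'^2$. By Lemma~\ref{lem:layer}, we may then apply Lemma~\ref{lem:compare} to each body in turn, with wave number $\kappa/s$ and with susceptibility $q_j(s)\chi_j$ for the larger body. Combined with (\ref{eq:scaling}), this gives
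\[
 f\bigl(A,B+(s^{-1}-1)z;\kappa,\chi_A,\chi_B\bigr)\le f\bigl(A,B;\kappa/s,q_A(s)\chi_A,q_B(s)\chi_B\bigr).
\]
Both sides are smooth in $s$ and agree at $s=1$. Comparing their derivatives there, we obtain (\ref{eq:virial}) with $q_j'(1)=k_j'h_j\coth(k_j'r_j)$ in place of $m_j$. Now let $k_j'\to k_j$. For a ball, take $q_j(s)=s^3$ instead.
\end{proof}

\section{Attraction at zero temperature}\label{sec:zero}

In this section $a$ and $b$ are centres of largest inscribed balls, so that $h_j=r_j$. At $\kappa=\xi$ we then have
\[
 m_j(\xi)=y_j\coth y_j>1,\qquad y_j=r_j\,\xi\sqrt{2\eps_j(\xi)} .
\]
If body $j$ is a ball we set $m_j=3$ instead. Put $\delta_j=\max(\theta_j-m_j,0)$, with $\theta_j$ as in (\ref{eq:theta}). We call body $j$ \emph{thick} if $\delta_j$ vanishes identically.

\begin{theorem}\label{thm:zero}
At zero temperature, for any two disjoint convex bodies,
\begin{equation}\label{eq:zero}
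 F\cdot(b-a)\le-\frac1{2\pi}\int_0^\infty\bigl(1-\delta_A(\xi)-\delta_B(\xi)\bigr)f(\xi)\ud\xi .
\end{equation}
If $A$ is thick, then $F\cdot(b-a)<0$, whatever the shape, size, material and position of $B$. The body $A$ is thick in each of the following cases.
\begin{enumerate}
\item[(i)] $A$ is a ball.
\item[(ii)] $r_A\ge3/(2\Omega)$, where $\chi_A$ is a finite sum of Drude--Lorentz terms,
\[
 \chi_A(\xi)=\sum_l\frac{p_l^2}{\omega_l^2+\gamma_l\xi+\xi^2},\qquad p_l>0,\quad\omega_l,\gamma_l\ge0,
\]
and $\Omega=\min_l(p_l^2+\omega_l^2)^{1/2}$.
\item[(iii)] $r_A\ge3/(2\Omega)$, where $\Omega>0$ is such that $\theta_A\le1$ on $(0,\Omega]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (ii) contains both the Drude and the plasma model of a metal. With the plasma frequency of gold, $9$~eV, the condition reads $r_A\ge33$~nm. Case (iii) applies to every material with finite static permittivity, since the Kramers--Kronig representation then gives $\theta(\xi)\to0$ as $\xi\to0$. If both bodies are thick, (\ref{eq:zero}) also bounds the strength of the attraction: $-F\cdot(b-a)\ge|E|$.
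\end{remark}

\begin{proof}
The total derivative of $f(\xi)$ is given by
\begin{equation}\label{eq:total}
 \xi\frac{\mathrm{d}f}{\mathrm{d}\xi}=\kappa\partial_\kappa f-\theta_A\,\partial_Af-\theta_B\,\partial_Bf .
\end{equation}
Substituting in (\ref{eq:virial}) and using $0<\partial_jf\le f$, we find
\begin{equation}\label{eq:transport}
 z\cdot\nabla f\le\xi\frac{\mathrm{d}f}{\mathrm{d}\xi}+(\delta_A+\delta_B)f
 =\frac{\mathrm{d}}{\mathrm{d}\xi}(\xi f)-(1-\delta_A-\delta_B)f .
\end{equation}
By Lemma~\ref{lem:bounds}, $\xi f$ tends to zero at $0$ and at $\infty$, and $F=\frac1{2\pi}\int_0^\infty\nabla f\ud\xi$. Integration of (\ref{eq:transport}) gives (\ref{eq:zero}). We always have $\delta_B<1$, because $\theta_B\le2$ and $m_B>1$. As $f>0$, the right side of (\ref{eq:zero}) is negative when $A$ is thick.

Case (i) is immediate from $\theta_A\le2$. For the other two we use
\begin{equation}\label{eq:coth}
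 (y\coth y)^2=y^2+\frac{y^2}{\sinh^2y}\ge1+\frac23y^2 .
\end{equation}
To check this, write $\sinh^2y=y^2\sum_{n\ge0}c_ny^{2n}$. Then $c_0=1$ and $c_{n+1}/c_n=4/((2n+3)(2n+4))\le1/3$, so that $(1-y^2/3)\sinh^2y\le y^2$.

In case (ii), $\theta_A$ is a weighted average of the exponents $\theta_l$ of the separate terms, so it suffices to bound each of these. Put $t=\xi^2/(\omega_l^2+\gamma_l\xi+\xi^2)\in(0,1]$. Then
\[
 \theta_l=1+\frac{\xi^2-\omega_l^2}{\omega_l^2+\gamma_l\xi+\xi^2}\le1+t,\qquad
 \xi^2\eps_A\ge\xi^2+p_l^2t\ge(\omega_l^2+p_l^2)\,t\ge\Omega^2t .
\]
By (\ref{eq:coth}),
\[
 m_A^2\ge1+\tfrac43r_A^2\Omega^2t\ge1+3t\ge(1+t)^2\ge\theta_l^2 .
\]
In case (iii) we have $\theta_A\le1<m_A$ for $\xi\le\Omega$. For $\xi>\Omega$, (\ref{eq:coth}) gives $m_A^2\ge1+\frac43r_A^2\Omega^2\ge4$.
\end{proof}

\section{Attraction at positive temperature}\label{sec:temp}

The proof of Theorem~\ref{thm:zero} removed the term $\kappa\partial_\kappa f$ by an integration by parts. This is not possible in the sum over Matsubara frequencies, so we have to estimate that term at each frequency separately.

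\begin{theorem}\label{thm:temp}
Let $T>0$. Suppose that both materials have finite static conductivity, that is, $\xi\eps_j(\xi)$ stays bounded as $\xi\to0$. Put
\[
 h_T=\frac{3\sqrt{2\,\eps_A(\xi_1)\,\eps_B(\xi_1)}}{\xi_1},\qquad\xi_1=2\pi T .
\]
Then the free energy of two disjoint convex bodies is well defined and differentiable in their relative position, and
\[
 F\cdot(b-a)<0
\]
for every $b\in B$ and every $a\in A$ with $\dist(a,\partial A)\ge h_T$. Each term $n\ge1$ of the Matsubara sum satisfies this inequality separately.
\end{theorem}

\begin{remark}
Geometrically, some plane perpendicular to the force has $B$ on one side and all points of $A$ of depth at least $h_T$ on the other, and the force points from the first side to the second. At $300$~K we have $1/\xi_1\approx1.2\,\mu$m. For two insulators with $\eps(\xi_1)=3$ this gives $h_T\approx15\,\mu$m. For two gold bodies it gives about $13$~mm, which we do not expect to be close to optimal.
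\end{remark}

\subsection{The derivative with respect to the wave number}

The kernel of $Y=\kappa\partial_\kappa X$ is roughly $-\kappa|x-y|$ times that of $X$, and this factor is unbounded. Its constant part $-\kappa d$ has a favourable sign. The next lemma shows that convexity bounds the rest by an absolute constant.

\begin{lemma}\label{lem:ratio}
Let $D$ be the diameter of $A\cup B$. Then
\[
 \bigl\|Y+(\kappa d+\tfrac12)X\bigr\|_2<3\,\|X\|_2,\qquad \|Y\|_2\le\kappa^2D^2\,\|X\|_2 .
\]
\end{lemma}

\begin{proof}
Differentiating (\ref{eq:kernel}) gives $\kappa\partial_\kappa\Gamma(x)=(H-\tau)\Gamma(x)$, where
\[
 H=\frac{\tau+2\tau^2}{1+\tau+\tau^2}\,(1-\Pi)+\frac{\tau}{1+\tau}\,\Pi,\qquad 0\le H\le2 .
\]
The eigenvalues of $H-\tau$ are $\tau^2(1-\tau)/(1+\tau+\tau^2)$ and $-\tau^2/(1+\tau)$. Both are at most $\tau^2$ in modulus, which proves the second inequality.

For $p=(x,y)\in A\times B$ put $\sigma(p)=\kappa(|x-y|-d)\ge0$. The kernel of $Y+(\kappa d+\frac12)X$ is $\bigl[(H-1)-(\sigma-\frac32)\bigr]\Gamma(x-y)$. Let $\langle\cdot\rangle$ denote the average over $A\times B$ with the weight $|\Gamma(x-y)|^2$. By the triangle inequality,
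\begin{equation}\label{eq:triangle}
 \bigl\|Y+(\kappa d+\tfrac12)X\bigr\|_2\le\Bigl(1+\bigl\langle(\sigma-\tfrac32)^2\bigr\rangle^{1/2}\Bigr)\|X\|_2 .
\end{equation}

By (\ref{eq:pair}) the weight has the form $g(\sigma)e^{-2\sigma}$, with $g$ positive and decreasing. Let $p_0\in A\times B$ be a pair of closest points, and let $p_t=p_0+t(p-p_0)$ for $0<t\le1$. The map $p\mapsto p_t$ sends the convex set $A\times B\subset\R^6$ into itself and has Jacobian $t^6$. The function $\sigma$ is convex and vanishes at $p_0$, so $\sigma(p_t)\le t\sigma(p)$. The function $P(\sigma)=(\sigma+\frac12)e^{-2\sigma}$ is decreasing for $\sigma\ge0$. Therefore
\[
 \int_{A\times B}g(\sigma)P(\sigma)\ud p\ \ge\ t^6\int_{A\times B}g(\sigma(p_t))P(\sigma(p_t))\ud p
 \ \ge\ t^6\int_{A\times B}g(\sigma)P(t\sigma)\ud p .
\]
Equality holds at $t=1$, so the derivative of the last expression at $t=1$ is nonnegative. Since $6P+\sigma P'=(6\sigma+3-2\sigma^2)e^{-2\sigma}$, this means that $\langle\sigma^2-3\sigma\rangle\le\frac32$. Equivalently, $\langle(\sigma-\frac32)^2\rangle\le\frac{15}4<4$, and (\ref{eq:triangle}) completes the proof.
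\end{proof}

\begin{lemma}\label{lem:kappa}
For all $\kappa,\chi_A,\chi_B>0$,
\begin{align}
 \kappa\partial_\kappa f&<6\,\eps_A\sqrt{\eps_B}\;\partial_Af,\label{eq:high}\\
 \kappa\partial_\kappa f&\le2\kappa^2D^2\,\eps_A\sqrt{\eps_B}\;\partial_Af .\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
Put $N=\|R_AXW^{1/2}\|_2$, so that $N^2=\chi_A\partial_Af$ by (\ref{eq:dA}). The lower bounds on $R_A$ and $W$ give
\[
 \|X\|_2\le\frac{\eps_A}{\chi_A}\Bigl(\frac{\eps_B}{\chi_B}\Bigr)^{1/2}N .
\]
Since $\tr(WX^*R_AX)\ge0$, we may replace $Y$ in (\ref{eq:dk}) by $Y+\beta X$ for any $\beta\ge0$. The Cauchy--Schwarz inequality and $W\le\chi_B$ then give
\[
 \kappa\partial_\kappa f\le2N\,\bigl\|(Y+\beta X)W^{1/2}\bigr\|_2
 \le2N\sqrt{\chi_B}\,\|Y+\beta X\|_2
 \le2\,\frac{\|Y+\beta X\|_2}{\|X\|_2}\,\eps_A\sqrt{\eps_B}\;\partial_Af .
\]
Apply Lemma~\ref{lem:ratio} with $\beta=\kappa d+\frac12$ and with $\beta=0$.
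\end{proof}

\subsection{The Matsubara sum}

\begin{proof}[Proof of Theorem~\ref{thm:temp}]
We use (\ref{eq:virial}) and drop the nonpositive term $-m_B\partial_Bf$.

\emph{Nonzero frequencies.} Let $\xi\ge\xi_1$. The permittivities are nonincreasing, so $h_A\ge h_T$ implies $\xi h_A\ge3\sqrt{2\eps_A(\xi)\eps_B(\xi)}$. Hence
\[
 m_A\ge\xi h_A\sqrt{2\eps_A}\ge6\,\eps_A\sqrt{\eps_B}.
\]
By (\ref{eq:virial}) and (\ref{eq:high}) we obtain $z\cdot\nabla f(\xi)<0$.

\emph{Zero frequency.} Finite conductivity gives $\xi^2\eps_A\sqrt{\eps_B}=O(\xi^{1/2})$ as $\xi\to0$. By (\ref{eq:total}), (\ref{eq:low}) and Lemma~\ref{lem:bounds}, we have $\mathrm{d}f/\mathrm{d}\xi\le C\xi^{-1/2}$ for $\xi\le1$. So $f(\xi)-2C\xi^{1/2}$ is monotone and bounded on $(0,1]$, and the limit $f(0+)$ exists. This holds for every position of $B$. The second derivatives in $v$ are bounded uniformly in $\xi$ by Lemma~\ref{lem:bounds}. Therefore $f(0+)$ is differentiable in $v$, and $\nabla f(\xi)\to\nabla f(0+)$.

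Now (\ref{eq:virial}), (\ref{eq:low}) and $m_A\ge h_A/r_A$ give
\[
 z\cdot\nabla f(\xi)\le\Bigl(O(\xi^{1/2})-\frac{h_A}{r_A}\Bigr)\partial_Af,
\]
which is negative for small $\xi$. Hence $z\cdot\nabla f(0+)\le0$.

Since $F=\frac T2\nabla f(0+)+T\sum_{n\ge1}\nabla f(\xi_n)$, the theorem follows.
\end{proof}

\begin{remark}\label{rem:double}
Suppose that both bodies are thick in the sense of Section~\ref{sec:zero}, and let $a,b$ be the centres used there. Write $f(\lambda,\xi)$ for the value of $f(\xi)$ when $B$ is moved to $B+(\lambda-1)z$, $\lambda\ge1$. Then (\ref{eq:transport}) reads $(\lambda\partial_\lambda-\xi\partial_\xi)f\le0$, so that
\[
 f(\lambda,\xi)\le f(1,\lambda\xi).
\]
This has two consequences, in which $f(0+)$ may be read as an upper limit.

First, the zero-frequency term is nonincreasing in $\lambda$, with no assumption on the conductivity. So if $r_A\ge h_T$, the free energy increases strictly with $\lambda$ for the plasma model as well.

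Second, if $\lambda\ge2$ is an integer, then $\lambda\xi_n$ is again a Matsubara frequency, and $|\cF(\lambda)|<|\cF(1)|$. Thus doubling the distance between the centres of two thick bodies weakens their binding at every temperature, even when both inradii are smaller than $h_T$.
\end{remark}

\section{Conclusions}

We have shown that two convex bodies of real materials attract at all distances once one of them is thick enough, both at zero and at positive temperature. In this range the shortest periodic orbit predicts the correct sign, although the other terms of the expansion need not be small. A design for Casimir repulsion in vacuum with such materials must therefore use a nonconvex body, as in \cite{Lev}, or two bodies that are both thin.

We have not settled the sign for all convex pairs. At zero temperature the open case is that of two bodies which are both thinner than their penetration lengths and for which $\delta_A+\delta_B$ exceeds one at some frequencies. At positive temperature it is that of two bodies with inradii below $h_T$, for which we have only the comparison in Remark~\ref{rem:double}. The needles of Section~\ref{sec:examples} indicate that a proof for such bodies cannot treat the frequencies one at a time. It would also be useful to remove the growth of $h_T$ with the permittivities, which enters through the comparison of $R_A$ and $W$ with multiples of the identity in Lemma~\ref{lem:kappa}.

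\end{document}
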